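\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\opt}{\mathrm{OPT}}

\title{A Short Analysis of Buying Information for Stochastic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner facing a stochastic optimization problem can often pay for information before it acts. Ma and Tzamos (ICML 2023) showed that, without knowing how useful future information will be, the learner can be $2$-competitive deterministically and $e/(e-1)$-competitive with randomization. We give a short proof of their theorem, for the same algorithms and for arbitrary nonnegative prices. Optional stopping gives a single lower bound on the optimum, and each ratio follows from it in one line. We also give a short analysis of their adaptive problem, buying information for Min Sum Set Cover. It uses no linear program and improves the ratio from $8$ to $3+2\sqrt2<5.83$.
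\end{abstract}

\section{Introduction}

\subsection{Offline and Adaptive Stochastic Optimization}

In stochastic optimization, a scenario $s$ is drawn from a known distribution $\D$, and a learner chooses actions $A$ to minimize an expected loss $\E\,\ell(A,s)$. The problem is \emph{offline} if all actions are chosen at once, and \emph{adaptive} if each action may depend on the outcomes of earlier ones.

Ma and Tzamos \cite{MT} let the learner also buy signals about $s$, one after another. The learner does not know what the remaining signals can reveal, and it competes with a benchmark that does. In the offline case the only decision is when to stop buying. This generalizes ski rental \cite{KMMO} and its version with decreasing purchase prices \cite{CGTTZ}. The added difficulty is that the cost of stopping decreases only in expectation, and may rise sharply along a given run.

\subsection{Our Contribution and Techniques}

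Our main contribution is a simpler proof of the main theorem of \cite{MT} (Theorem~1.3 there, made precise in their Theorems~3.6 and~3.8).

\begin{theorem}[Ma and Tzamos; informal version of Theorems~\ref{th:det} and~\ref{th:rand}]\label{th:main}
For offline stochastic optimization, information can be bought efficiently with competitive ratio $2$ by a deterministic learner, and with ratio $\frac{e}{e-1}$ by a randomized one.
\end{theorem}

Both ratios are optimal already for ski rental \cite{KMMO}. The only earlier proof we know is the original one, which compares each algorithm with the optimal stopping rule node by node on a tree. After a lemma proved by induction on the tree, the deterministic case splits the tree according to who stops first and uses a second induction. The randomized case modifies the instance, decomposes the cost over the optimal stopping nodes, and evaluates two auxiliary integrals. (A shorter argument in \cite[Appendix~D]{MT} gives only a randomized ratio of $2$.)

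We replace these steps by one inequality. Both algorithms stop when a running estimator reaches a threshold $r$. Let $m(r)$ be the expected loss on stopping, and let $M(r)=\int_0^r m(u)\,du$. Threshold $r$ costs at most $M(r)+m(r)$, and we show that
\[
M(1)\le\opt .
\]
The ratio $2$ follows because $m$ is nonincreasing. The ratio $\frac e{e-1}$ follows because $e^r(M(r)+m(r))$ is the derivative of $e^rM(r)$.

The estimator and both algorithms are due to Ma and Tzamos, and the exponential density goes back to ski rental \cite{KMMO}. The upper bound $M+m$ is also theirs: it is a form of their Lemma~3.4, and they use it, with the monotonicity of $m$, to study robustness \cite[Appendix~E.5]{MT}. What we add is the bound $M(1)\le\opt$, its direct proof, and the observation that no other comparison with the optimum is needed. Its closest relative is their Lemma~3.5, which bounds the expected remaining time below a given node. We assume none of their lemmas.

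Independently, we simplify and strengthen their result for the adaptive setting, which concerns Min Sum Set Cover (MSSC).

\begin{theorem}[Informal version of Theorems~\ref{th:greedy} and~\ref{th:buy}]\label{th:second}
Greedy is $4$-competitive for MSSC when one free signal arrives in each round. When signals must be bought, an efficient learner is $(3+2\sqrt2)$-competitive.
\end{theorem}

The ratios stated in \cite{MT} are $4$ and $8$, through a dual linear program (see Appendix~\ref{app:lp}) and a reduction that interleaves queries with purchases. Without signals, the ratio $4$ is implicit in \cite{BBHST} and has a well-known histogram proof \cite{FLT}. We keep the interleaving, tune its rate, and sum the standard greedy covering inequality over time. Comparing the non-completion probabilities of greedy and the optimum at rescaled times is an idea used earlier for submodular cover \cite{INZ,ACN}.

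\subsection{Organization of the Paper}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:offline} proves Theorem~\ref{th:main} and extends it to approximate oracles. Section~\ref{sec:adaptive} proves Theorem~\ref{th:second}. The appendices contain two side remarks that the proofs do not use.

\section{Stochastic Optimization with Feedback}\label{sec:model}

The \emph{feedback} is a sequence of signals $y_1,y_2,\dots$, each a possibly randomized function of $s$. Let $\Hs_i$ be the $\sigma$-field generated by the first $i$ signals. A learner holding these signals is told the posterior distribution of $s$ and the price $c_i\ge0$ of the next signal, which is determined by $\Hs_i$. It is told nothing else about later signals. We write $C_i=\sum_{j<i}c_j$ for the total price of the first $i$ signals.

\begin{definition}[Buying Information \cite{MT}]
The learner pays its loss plus the price of the signals it buys. In the offline problem all purchases precede all actions. In the adaptive problem they may be interleaved. Let $\opt$ be the infimum of the expected cost over \emph{benchmarks}, that is, learners who know in advance the joint law of the scenario, signals and prices. A learner is \emph{$\alpha$-competitive} if its expected cost is at most $\alpha\,\opt$ on every instance.
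\end{definition}

A randomized benchmark is a mixture of deterministic ones, so it suffices to compete with the latter.

\section{Buying Information for Offline Problems and Super-Martingale Stopping}\label{sec:offline}

A learner that acts after $i$ signals has expected loss $X_i=\min_A\E[\ell(A,s)\mid\Hs_i]$. As in \cite{MT}, an oracle solves this minimization. A minimizer in round $i$ is still available in round $i+1$, so $\E[X_{i+1}\mid\Hs_i]\le X_i$. The offline problem is therefore an instance of the following one.

\subsection{Super-Martingale Stopping Problem}

\begin{definition}[Super-Martingale Stopping]\label{def:stop}
Let $X_i\ge0$ and $c_i\ge0$ be adapted to a filtration $(\Hs_i)_{0\le i\le n}$, with $X_0$ constant and $\E[X_{i+1}\mid\Hs_i]\le X_i$. In round $i$ the learner sees $X_i$ and $c_i$, and either continues or stops and pays $C_i+X_i$. It must stop by round $n$. The optimum is $\opt=\inf_\tau\E[C_\tau+X_\tau]$, taken over stopping times $\tau\le n$.
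\end{definition}

The stopping problem of \cite{MT} is the case $c_i=1$, with $\Hs_i$ recording the current node of their tree (see Appendix~\ref{app:cond}).

We use the super-martingale property only through \emph{optional stopping}:
\begin{equation}\label{eq:os}
\E X_{\sigma'}\le\E X_\sigma\qquad\text{for stopping times }\sigma\le\sigma'\le n.
\end{equation}
This holds because $X_{\sigma'}-X_\sigma=\sum_{i<n}\one\{\sigma\le i<\sigma'\}(X_{i+1}-X_i)$ and the $i$th indicator is $\Hs_i$-measurable.\footnote{Everything below also holds for $n=\infty$. A nonnegative super-martingale has an almost sure limit $X_\infty$ and satisfies \eqref{eq:os} for all stopping times, finite or not \cite[Section~II-2]{Neveu}. Never stopping is charged $C_\infty+X_\infty$. If the prices have infinite sum, as positive integer prices do, our cost bounds imply that the algorithms stop almost surely.}

The estimator of Ma and Tzamos, written for general prices, is
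\[
Q_i=\sum_{j<i}\frac{c_j}{X_j},
\]
where a term with $X_j=0$ is read as $\infty$. For $r>0$, let $\sigma_r$ be the round in which Algorithm~\ref{alg:threshold} stops.

\begin{algorithm}[H]
\caption{\textsc{ThresholdStopping}$(r)$, after \cite{MT}}\label{alg:threshold}
\begin{algorithmic}
\FOR{$i=0,1,2,\dots$}
\STATE Observe $X_i$ and $c_i$. Stop if $i=n$ or $Q_{i+1}\ge r$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Each round takes one division, one addition and one comparison. Each $\sigma_r$ is a stopping time, and $\sigma_r$ is nondecreasing in $r$. Define
\[
m(r)=\E X_{\sigma_r},\qquad M(r)=\int_0^r m(u)\,du=\E\int_0^rX_{\sigma_u}\,du .
\]
By \eqref{eq:os}, $m$ is nonincreasing and at most $X_0$.

Fix a realization and a round $i<n$. The thresholds $u$ with $\sigma_u=i$ are those with $Q_i<u\le Q_{i+1}$. Hence
\begin{equation}\label{eq:area}
\int_0^\infty X_{\sigma_u}\one\{\sigma_u=i\}\,du\le c_i,\qquad\text{with equality if }Q_{i+1}<\infty .
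\end{equation}
Indeed, if $Q_{i+1}<\infty$, the integral is the area of a rectangle of height $X_i$ and width $c_i/X_i$. Otherwise $X_i=0$ or $Q_i=\infty$, and the integral is $0$.

The next two lemmas apply \eqref{eq:area} to the signals bought by the algorithm and by the benchmark, respectively.

\begin{lemma}\label{lm:alg}
Algorithm~\ref{alg:threshold} with threshold $r$ has expected cost at most $M(r)+m(r)$.
\end{lemma}

\begin{proof}
If $i<\sigma_r$ then $Q_{i+1}<r$, so \eqref{eq:area} is an equality and its integrand vanishes for $u\ge r$. Summing over $i<\sigma_r$ gives $C_{\sigma_r}\le\int_0^rX_{\sigma_u}\,du$. Add $X_{\sigma_r}$ and take expectations.
\end{proof}

\begin{lemma}\label{lm:opt}
$M(1)\le\opt$.
\end{lemma}

\begin{proof}
Let $\tau\le n$ be a stopping time. By \eqref{eq:os},
\[
m(u)\le\E X_{\min(\sigma_u,\tau)}\le\E\bigl[X_{\sigma_u}\one\{\sigma_u<\tau\}\bigr]+\E X_\tau .
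\]
Summing \eqref{eq:area} over $i<\tau$ gives $\int_0^1X_{\sigma_u}\one\{\sigma_u<\tau\}\,du\le C_\tau$. So integrating the display over $u\in(0,1]$ gives $M(1)\le\E C_\tau+\E X_\tau$.
\end{proof}

\subsection{The Tight Deterministic Algorithm}

\begin{theorem}\label{th:det}
Algorithm~\ref{alg:threshold} with $r=1$ is $2$-competitive.
\end{theorem}

\begin{proof}
Since $m$ is nonincreasing, $m(1)\le M(1)$. By the two lemmas, the expected cost is at most $M(1)+m(1)\le2M(1)\le2\,\opt$.
\end{proof}

\subsection{The Tight Randomized Algorithm}

\begin{theorem}\label{th:rand}
Algorithm~\ref{alg:threshold} is $\frac e{e-1}$-competitive when $r\in(0,1]$ is drawn with density $\frac{e^r}{e-1}$, independently of the input.
\end{theorem}

\begin{proof}
The function $M$ is Lipschitz, with $M(0)=0$ and $M'=m$ almost everywhere. By the two lemmas, the expected cost is at most
\[
\int_0^1\frac{e^r}{e-1}\bigl(M(r)+m(r)\bigr)\,dr=\left[\frac{e^rM(r)}{e-1}\right]_0^1=\frac e{e-1}M(1)\le\frac e{e-1}\,\opt .\qedhere
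\]
\end{proof}

The threshold can be sampled as $\ln(1+(e-1)U)$ with $U$ uniform on $(0,1]$. For unit prices, these two learners are Algorithms~1 and~2 of \cite{MT}. This completes the proof of Theorem~\ref{th:main}.

\subsection{On the Robustness of the Algorithms}

The same argument gives the guarantee for approximate oracles in \cite[Theorem~3.11]{MT}.

\begin{theorem}
Suppose the learner sees and pays adapted values $\tilde X_i\in[X_i,\alpha X_i]$ in place of $X_i$. Then the two learners have expected cost at most $2\alpha\,\opt$ and $\frac e{e-1}\alpha\,\opt$, where $\opt$ is the optimum for $X$.
\end{theorem}

\begin{proof}
Define $\sigma_r$, $m$ and $M$ from $\tilde X$. Then \eqref{eq:area} and Lemma~\ref{lm:alg} hold for $\tilde X$, since they do not use the super-martingale property. For $u\le r$ and any stopping time $\tau$, applying \eqref{eq:os} to $X$ gives
\[
m(r)\le\alpha\,\E X_{\sigma_r}\le\alpha\,\E X_{\min(\sigma_u,\tau)}\le\alpha\,\E\bigl[\tilde X_{\sigma_u}\one\{\sigma_u<\tau\}\bigr]+\alpha\,\E X_\tau .
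\]
Integrate over $u\in(0,1]$ as in Lemma~\ref{lm:opt}, once with $r=u$ and once with $r=1$. This bounds both $M(1)$ and $m(1)$ by $\alpha\,\opt$. As before, the two costs are at most $M(1)+m(1)$ and $\frac e{e-1}M(1)$.
\end{proof}

\section{Buying Information for Adaptive Stochastic Optimization}\label{sec:adaptive}

\begin{definition}[Min Sum Set Cover]
There are $N$ boxes, and the scenario determines a nonempty set of \emph{good} boxes. The learner queries boxes one at a time until it finds a good one. Its loss is the number of queries.
\end{definition}

Call a learner \emph{greedy} if it always queries a box that is most likely to be good, given its signals and its failed queries. It finds this box by conditioning the current posterior on those failures. Let $G$ be its number of queries. A greedy learner never repeats a box, so $G\le N$.

\begin{lemma}\label{lm:greedy}
Let $0<\lambda<1$ and let $Z\ge0$ be a random variable. Suppose that whenever a greedy learner makes a $t$-th query, its observations before that query determine a set $B_t$ of at most $\lambda t$ boxes that contains a good box if $Z\le\lambda t$. Then
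\[
\E G\le\frac{\E Z}{\lambda(1-\lambda)} .
\]
\end{lemma}

\begin{proof}
Given the observations before the $t$-th query, no box of $B_t$ is more likely to be good than the box queried. A union bound over $B_t$, averaged over these observations, gives $\Pr(G\ge t,\ Z\le\lambda t)\le\lambda t\Pr(G=t)$. Therefore
\[
\Pr(G\ge t)\le\Pr(Z>\lambda t)+\lambda t\Pr(G=t).
\]
Summing over $t\ge1$ gives $\E G\le\E Z/\lambda+\lambda\,\E G$, and $\E G$ is finite.
\end{proof}

The sets $B_t$ are used only in the analysis, so their definition may depend on the instance.

\subsection{Min Sum Set Cover with Time Dependent Feedback}

With \emph{time dependent feedback} \cite{MT}, nothing is bought. Every learner, including the benchmark, receives the next signal for free before each query.

\begin{theorem}\label{th:greedy}
With time dependent feedback, the greedy learner for MSSC has expected cost at most $4\,\opt$.
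\end{theorem}

\begin{proof}
Let $Z$ be the number of queries of a deterministic benchmark. Let $B_t$ consist of the boxes it would choose in its first $\lfloor t/2\rfloor$ rounds, on the actual signals, if every query failed. The greedy learner has seen these signals before its $t$-th query. If $Z\le t/2$, the benchmark's successful query is in $B_t$. Lemma~\ref{lm:greedy} with $\lambda=1/2$ gives $\E G\le4\,\E Z$.
\end{proof}

\subsection{Buying Information for Min Sum Set Cover}

When signals have prices, the learner sets aside $\lambda$ per query to buy them. We assume that a finite budget buys only finitely many signals, as is the case for finite feedback or positive integer prices.

\begin{theorem}\label{th:buy}
Algorithm~\ref{alg:buy} with $\lambda=\sqrt2-1$ is $(3+2\sqrt2)$-competitive for buying information for MSSC.
\end{theorem}

\begin{algorithm}[H]
\caption{\textsc{BudgetedGreedy}$(\lambda)$}\label{alg:buy}
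\begin{algorithmic}
\FOR{$t=1,2,\dots,N$}
\STATE Buy further signals as long as the total spent on signals stays at most $\lambda t$.
\STATE Query a box that is most likely to be good, and stop if it is good.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}
Let $Z$ be the total cost, queries plus prices, of a deterministic benchmark. Simulate it on the actual signals, report every query as failed, and halt before the first step that would take its total cost above $\lambda t$. Let $B_t$ be the set of boxes it queries, so $|B_t|\le\lambda t$.

The simulation buys a prefix of the signals of total price at most $\lambda t$. Algorithm~\ref{alg:buy} holds every such prefix before its $t$-th query, so its observations determine $B_t$. If $Z\le\lambda t$, the simulation makes the same moves as the real benchmark up to and including the successful query, so $B_t$ contains a good box.

The algorithm pays at most $(1+\lambda)G$. By Lemma~\ref{lm:greedy}, its expected cost is at most
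\[
\frac{1+\lambda}{\lambda(1-\lambda)}\,\E Z=(3+2\sqrt2)\,\E Z .\qedhere
\]
\end{proof}

\appendix

\section{On the Super-Martingale Condition}\label{app:cond}

Ma and Tzamos write their hypothesis as $\E(X_{i+1}\mid X_i)\le X_i$. They identify a value with the tree node that stores it, and their proofs condition on that node. This is the condition in Definition~\ref{def:stop}, and it is the one that buying information provides.

Conditioning on the numerical value alone would make the theorem false. Take $n=3$, unit prices, and a parameter $b\in\{K+1,\dots,2K\}$. Let $X_0=2K$, let $X_1$ be uniform on $\{K+1,\dots,2K\}$, let $X_2=K$, and let $X_3=K^2\,\one\{X_1=b\}$. The weaker condition holds. A benchmark that stops in round $2$ if $X_1=b$, and in round $3$ otherwise, has expected cost at most $4$. A learner that does not know $b$ pays at least $K$ on average over $b$, wherever it stops.

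\section{On the Earlier Analysis of Greedy}\label{app:lp}

The dual argument for Theorem~\ref{th:greedy} in \cite[Appendix~F.2]{MT} appears to have a gap. It assigns every scenario a value of at least $1/(2p)$, where $p$ is the success probability of the first greedy query, and concludes that $\opt$ is at least half the average value. Suppose that exactly one box is good, chosen uniformly, and that it is revealed by the signal following the first query. The conclusion then reads $\opt\ge N/4$, whereas $\opt\le2$.

The cause is that a greedy choice is compared with choices made later, using more signals. In Section~\ref{sec:adaptive}, the $t$-th greedy choice is compared only with boxes determined by signals that the learner already holds.

\end{document}
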